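# A short proof of the endpoint gradient bound for the fractional maximal function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luiro and Madrid proved that $\|\nabla M_\beta f\|_{n/(n-\beta)}\le C\|\nabla f\|_1$ for radial $f\in W^{1,1}(\mathbb R^n)$ and $0<\beta<n$. Weigt later removed the radial assumption. We give a short proof of the general statement, including weak differentiability. One application of the Poincaré inequality, to a truncated power of $|f|$, leads to a pointwise bound for $\nabla M_\beta f$. The theorem then follows from Minkowski's inequality.

## 1. Introduction

For an open ball $B\subset\mathbb R^n$, let $r(B)$ be its radius and $h_B$ the average of a function $h$ over $B$. For $0<\beta<n$, define

$$
M_\beta f(x)=\sup\{\,r(B)^\beta\,|f|_B:\ B\text{ is admissible at }x\,\}.
$$

For the *non-centered* operator, $B$ is admissible at $x$ if $x\in\overline B$. Requiring $x\in B$ gives the same supremum. For the *centered* operator, $B$ is admissible at $x$ if $x$ is its center. Everything below applies to both operators.

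The letter $C$ denotes constants that depend only on $n$.

**Theorem.** *Let $n\ge1$, $0<\beta<n$ and $q=n/(n-\beta)$. For every $f\in W^{1,1}(\mathbb R^n)$, the function $M_\beta f$ is weakly differentiable and*

$$
\|\nabla M_\beta f\|_{L^q(\mathbb R^n)}\le C\beta^{-3}\,\|\nabla f\|_{L^1(\mathbb R^n)}.
$$

Taking $f$ radial and $M_\beta$ non-centered gives the main theorem of Luiro and Madrid [LM].

### Previous proofs

Carneiro and Madrid [CM] proved the non-centered bound for $n=1$. They also noted that the range $\beta\ge1$ follows from an inequality of Kinnunen and Saksman [KS]. For $n\ge 2$ and $0<\beta<1$ we know of two approaches.

* **Radial functions.** Luiro and Madrid [LM] use the one-dimensional theorem of [CM] for differentiability. They derive first-variation identities and a boundary formula for optimal balls. They then treat three cases, according to the position of the optimal ball relative to the origin. The main case rests on a one-dimensional estimate for the radial profile. Beltran and Madrid [BM] extended this method to the centered operator.

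* **All functions.** Weigt [W] proved the bound for both operators without symmetry, with a constant $C(n,\beta)$. His proof uses the layer cake formula, a Vitali-type argument, a reduction to dyadic cubes, the coarea formula, the relative isoperimetric inequality, and an estimate from his earlier work on the dyadic maximal operator.

The case $\beta=0$ is a separate problem, which we do not treat. For the centered operator, see the recent preprints [O] and [L].

### What is new

The inequality with a constant $C(n,\beta)$ is due to the authors above. Our contribution is the proof, which has no case distinctions, covering lemmas, dyadic decompositions, coarea formula, or derivative formulas for $M_\beta f$. It quotes no result on the regularity of maximal functions.

The proof yields a pointwise estimate that, to our knowledge, is also new. Put

$$
\delta=\frac{\beta}{n+1},\qquad k_\rho(z)=\frac{\rho^{\delta}}{(\rho+|z|)^{\,n-\beta+\delta}}\quad(\rho>0).
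$$

We construct a measurable set $\Omega$ and a measurable function $\rho:\Omega\to(0,\infty)$, both depending on $f$, such that

$$
|\nabla M_\beta f(x)|\le C\beta^{-2}\int_\Omega k_{\rho(y)}(x-y)\,|\nabla f(y)|\,dy\qquad\text{for a.e. }x. \tag{1}
$$

The Riesz kernel $|z|^{\beta-n}$ just fails to be in $L^q$, both at $0$ and at infinity. The kernel $k_\rho$ gains a power at both ends, and its $L^q$ norm does not depend on $\rho$. So (1) implies the theorem.

There are two by-products. The constant is polynomial in $1/\beta$, whereas the comparison of radii in [LM] costs a factor $8^{(n+1)/\beta}$. Also, $L^q$ can be replaced by the Lorentz space $L^{q,1}$ (Section 3).

### Ideas taken from elsewhere

Step 1 is the ball enlargement of [KS], in a finite-difference form as in [HM]. The Poincaré inequality was applied on an enlarged optimal ball, to $f$ itself, in [BGMW, Section 2]. Truncation in Sobolev inequalities is a classical device of Maz'ya [M]. Step 3 develops the observation of [LM], also used in [BM] and [W], that nearby optimal balls with comparable averages have comparable radii. Step 4 uses a pointwise inequality of the type introduced by Hajłasz [H]. The new ingredients are the truncated power in Step 2 and the scale $\rho(y)$ in Step 3.

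### The tool we use

Beyond basic measure theory and the chain rule for Sobolev functions [GT, Theorem 7.8], we need only the classical Poincaré inequality with exponent

$$
p=1+\frac1n .
$$

It states that if $D$ is a ball and $g\in W^{1,1}(D)$, then

$$
\Big(\frac1{|D|}\int_D|g-g_D|^p\Big)^{1/p}\le C\,r(D)^{1-n}\int_D|\nabla g|. \tag{2}
$$

This holds for every $n\ge1$. Since $(n-1)p<n$, it follows by Minkowski's integral inequality from the standard estimate

$$
|g(z)-g_D|\le C\int_D|z-y|^{1-n}|\nabla g(y)|\,dy\qquad\text{for a.e. }z\in D
$$

[GT, Lemma 7.16].

## 2. Proof of the theorem

Since $|\nabla|f||\le|\nabla f|$, we may assume that $f\ge0$. We also assume that $f$ is finite everywhere and is not zero almost everywhere. Then $u=M_\beta f$ is positive everywhere. It is lower semicontinuous, being the supremum of the continuous functions $x\mapsto r(B)^\beta f_{x+B}$ over balls $B$ admissible at $0$.

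Let $X$ be the set of Lebesgue points of $f$, and let $x\in X$. Every ball $B$ of radius $r$ that is admissible at $x$ lies in $B(x,2r)$, so

$$
r^\beta f_B\le2^nr^\beta f_{B(x,2r)}.
$$

The right side tends to $0$ as $r\to0$, because $\beta>0$. It also tends to $0$ as $r\to\infty$, because $\beta<n$ and $f\in L^1$. By continuity and compactness, the supremum defining $u(x)$ is attained.

Choose any optimal ball $B_x$; the choice need not be measurable in $x$. Write $r_x=r(B_x)$ and $a_x=f_{B_x}$, so that

$$
u(x)=r_x^\beta a_x\in(0,\infty).
$$

### Step 1. Enlarging an optimal ball

Let $x,x'\in X$. Translate $B_x$ by $x'-x$ and increase its radius by $|x-x'|$. The new ball contains $B_x$ and is admissible at $x'$. Hence

$$
u(x')\ge\Big(1+\frac{|x-x'|}{r_x}\Big)^{\beta-n}u(x)\ge\Big(1+\frac{|x-x'|}{r_x}\Big)^{-n}u(x). \tag{3}
$$

Since $(1+t)^{-n}\ge1-nt$ for $t\ge0$, this gives

$$
u(x)-u(x')\le n\,|x-x'|\,\frac{u(x)}{r_x}. \tag{4}
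$$

It therefore remains to estimate $u(x)/r_x$.

### Step 2. The Poincaré inequality for a truncated power

Put $\tau=(1-2^{-\beta})/2$. Then $\tau<1/2$, and concavity in $\beta$ gives $\tau\ge\beta/(4n)$.

Fix $x\in X$ and let $D=B(x,2r_x)$. This ball contains $B_x$ and is admissible at $x$. So $(2r_x)^\beta f_D\le r_x^\beta a_x$, that is,

$$
f_D\le(1-2\tau)\,a_x.
$$

Define

$$
g=\max\{f/a_x,\ \tau\}^{1/p},\qquad E_x=\{y\in B(x,2r_x):\ f(y)>\tau a_x\}.
$$

By the chain rule, $g\in W^{1,1}(D)$. Almost everywhere, $\nabla g=0$ on $D\setminus E_x$ and

$$
|\nabla g|=\frac1{p\,a_x}\Big(\frac{a_x}{f}\Big)^{\frac1{n+1}}|\nabla f|\quad\text{on }E_x.
$$

From $f/a_x\le g^p\le f/a_x+\tau$ and Jensen's inequality we get

$$
(g^p)_{B_x}\ge1,\qquad g_D\le\big((g^p)_D\big)^{1/p}\le(1-\tau)^{1/p}\le1-\frac\tau p.
$$

Now use the triangle inequality in $L^p(B_x)$, and then (2) together with $|D|=2^n|B_x|$:

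$$
\frac\tau p\le\big((g^p)_{B_x}\big)^{1/p}-g_D\le\Big(\frac1{|B_x|}\int_{B_x}|g-g_D|^p\Big)^{1/p}\le C\,r_x^{1-n}\int_D|\nabla g|.
$$

Multiplying by $p\,a_xr_x^{\beta-1}/\tau$, we obtain

$$
\frac{u(x)}{r_x}\le\frac C\tau\int_{E_x}r_x^{\beta-n}\Big(\frac{a_x}{f(y)}\Big)^{\frac1{n+1}}|\nabla f(y)|\,dy. \tag{5}
$$

### Step 3. The smallest scale at which a point is used

Let $\Omega=\bigcup_{x\in X}E_x$, and for $y\in\Omega$ put

$$
\rho(y)=\inf\{r_x:\ x\in X,\ y\in E_x\}.
$$

Each $E_x$ is the preimage of the open set $B(x,2r_x)\times(\tau a_x,\infty)$ under the measurable map $y\mapsto(y,f(y))$. Hence any union of sets $E_x$ is measurable. In particular, $\Omega$ and the sets $\{\rho<s\}=\bigcup_{r_x<s}E_x$ are measurable, and so is $\rho$.

Let $y\in E_x$. Consider any $x'\in X$ with $y\in E_{x'}$ and $r_{x'}\le r_x$; the point $x$ itself is one. Then $|x-x'|\le4r_x$, so (3) and the definition of $E_{x'}$ give

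$$
r_x^\beta a_x=u(x)\le5^nu(x')=5^nr_{x'}^\beta a_{x'}\le\frac{5^n}{\tau}\,r_{x'}^\beta f(y).
$$

The infimum of $r_{x'}$ over these $x'$ is $\rho(y)$. Therefore $\rho(y)>0$ and

$$
\frac{a_x}{f(y)}\le\frac{5^n}\tau\Big(\frac{\rho(y)}{r_x}\Big)^\beta.
$$

Moreover, $\rho(y)+|x-y|\le3r_x$ and $0<n-\beta+\delta<n$. Thus

$$
r_x^{\beta-n}\Big(\frac{a_x}{f(y)}\Big)^{\frac1{n+1}}\le\frac5\tau\cdot\frac{\rho(y)^\delta}{r_x^{\,n-\beta+\delta}}\le\frac{5\cdot3^n}{\tau}\,k_{\rho(y)}(x-y).
$$

Insert this into (5), and the result into (4). For all $x,x'\in X$ we get

$$
u(x)-u(x')\le|x-x'|\,H(x),\qquad H(x):=C\beta^{-2}\int_\Omega k_{\rho(y)}(x-y)\,|\nabla f(y)|\,dy. \tag{6}
$$

### Step 4. Conclusion

Since $(n-\beta)q=n$, scaling shows that for every $\rho>0$,

$$
\|k_\rho\|_q^q=\int_{\mathbb R^n}\frac{dz}{(1+|z|)^{n+\delta q}}\le C\int_0^\infty\frac{dt}{(1+t)^{1+\delta}}=\frac C\delta.
$$

As $q>1$ and $\delta<1$, it follows that $\|k_\rho\|_q\le C/\beta$. Minkowski's integral inequality now gives

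$$
\|H\|_q\le C\beta^{-3}\|\nabla f\|_1. \tag{7}
$$

The set $X$ has full measure, so fixing $x'$ in (6) shows that $u\in L^1_{\rm loc}$. By (6) again, for each $h\in\mathbb R^n$,

$$
|u(x+h)-u(x)|\le|h|\,\big(H(x)+H(x+h)\big)\qquad\text{for a.e. }x.
$$

Consequently, for $\varphi\in C_c^\infty(\mathbb R^n)$ and $1\le i\le n$,

$$
\Big|\int u\,\partial_i\varphi\Big|=\lim_{t\to0}\Big|\int\frac{u(x+te_i)-u(x)}t\,\varphi(x)\,dx\Big|\le2\int H|\varphi|.
$$

By Hölder's inequality and $L^q$ duality, the distributional derivative $\partial_iu$ is a function in $L^q$. The same inequality then shows that $|\partial_iu|\le2H$ almost everywhere. This proves (1), and with (7) it proves the theorem. $\qquad\blacksquare$

## 3. Two further consequences

Neither of these is needed for the theorem.

**A Lorentz space bound.** Equip $L^{q,1}$ with the norm $\|h\|_{q,1}=\int_0^\infty|\{|h|>t\}|^{1/q}\,dt$. Since $k_\rho(z)=\rho^{-n/q}k_1(z/\rho)$, we have

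$$
\|k_\rho\|_{q,1}=\|k_1\|_{q,1}\le C\int_0^1t^{-\frac{n-\beta}{n-\beta+\delta}}\,dt<\infty.
$$

Applying Minkowski's integral inequality for this norm to (1) gives

$$
\|\nabla M_\beta f\|_{L^{q,1}}\le C(n,\beta)\|\nabla f\|_1.
$$

**Functions of bounded variation.** As in [W], the theorem extends to $f\in BV(\mathbb R^n)$, with $|Df|(\mathbb R^n)$ in place of $\|\nabla f\|_1$. Indeed, mollifications $f_j$ of $f$ satisfy $f_j\to f$ in $L^1$ and $\|\nabla f_j\|_1\le|Df|(\mathbb R^n)$. Moreover,

$$
|M_\beta f_j-M_\beta f|\le M_\beta(f_j-f)\le C\,|\cdot|^{\beta-n}*|f_j-f|\longrightarrow0\quad\text{in }L^1_{\rm loc}.
$$

The claim follows from the theorem for $f_j$ and weak compactness in $L^q$.
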